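\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\boldsymbol{V}}

\begin{document}

\title{A short constructive proof of exact controllability\\ for semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2021, Lemoine and M\"unch proved that a least-squares algorithm converges, from any initial guess and with order $1+s$, to a controlled solution of $\partial_{tt}y-\Delta y+g(y)=f1_\omega$ in dimensions two and three. They assume that $g'$ is H\"older continuous with exponent $s$ and grows at most like $\beta\ln^{1/2}|\xi|$ with $\beta$ small. We give a short proof of their theorem, for the same algorithm and from the same linear observability inequality. It rests on one observation: if $w_k$ is the $k$-th iterate and $r_k$ is the norm of its residual, then $(1+\|w_k\|)e^{\mu r_k}$ is nonincreasing for a suitable constant $\mu$.
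\end{abstract}

\section{Introduction}

Fix $T>0$, a bounded $C^{1,1}$ domain $\Omega\subset\R^d$ with $d\in\{2,3\}$, and an open set $\omega\subset\Omega$. Write $Q_T:=\Omega\times(0,T)$, $q_T:=\omega\times(0,T)$, $\Sigma_T:=\partial\Omega\times(0,T)$ and $\Box:=\partial_{tt}-\Delta$. This note is about the system
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
&\Box y+g(y)=f1_\omega &&\text{in } Q_T,\\
&y=0 &&\text{on } \Sigma_T,\\
&(y,\partial_ty)(\cdot,0)=(u_0,u_1) &&\text{in } \Omega,
\end{aligned}
\right.
\end{equation}
with data in $\V:=H^1_0(\Omega)\times L^2(\Omega)$, control $f\in L^2(q_T)$ and nonlinearity $g\in C^1(\R)$. It is well posed when $|g(\xi)|=O(|\xi|\ln|\xi|)$ at infinity \cite{CH}. It is called exactly controllable in time $T$ if every $(u_0,u_1)\in\V$ can be steered to every $(z_0,z_1)\in\V$ at time $T$.

We work throughout under the multiplier condition, in which $\nu$ is the outward normal:\footnote{The inclusion between $\omega$ and the neighborhood is misprinted in the opposite direction in \cite{LM}. The geometry enters here, as there, only through Proposition \ref{prop:obs}.}
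\begin{enumerate}[label=$\mathbf{(H_0)}$,leftmargin=1.5cm]
\item\label{H0} For some $x_0\notin\overline\Omega$, one has $T>2\max_{x\in\overline\Omega}|x-x_0|$, and $\omega$ contains all points of $\Omega$ within some fixed positive distance of $\{x\in\partial\Omega:(x-x_0)\cdot\nu(x)>0\}$.
\end{enumerate}
The existence of controls is due to Fu, Yong and Zhang.

\begin{theorem}[\cite{FYZ}]\label{th:FYZ}
If $|g(\xi)|=o(|\xi|\ln^{1/2}|\xi|)$ as $|\xi|\to\infty$, then \eqref{eq:wave} is exactly controllable in time $T$.
\end{theorem}

Like the earlier results \cite{Zuazua,LZ}, this theorem comes from a topological fixed point argument and gives no way of computing a control. We shall not use it. Lemoine and M\"unch \cite[Theorem 2]{LM} obtained a constructive version: under assumptions on $g'$, minimizing the squared residual of \eqref{eq:wave} along successive Newton directions produces a sequence that converges to a controlled pair. Their work extends the one-dimensional result of M\"unch and Tr\'elat \cite{MT}; numerical experiments are reported in \cite{BLM}. A different construction, by contraction and for boundary controls, is given in \cite{CLM}.

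The convergence proof in \cite{LM} has two layers. The first treats bounded $g'$. A majorant of the residual is minimized exactly, which splits the iteration into a damped regime and a superlinear one, and the damped regime is shown to end. (See \cite{PT} for such an analysis in finite dimension.) The second layer treats unbounded $g'$. It assumes that the iterates stay in a ball, follows the radius through the first layer, and closes an induction with an implicitly defined radius. The two regimes and the implicit radius also appear in \cite{MT}.

Our aim is to replace both layers by a single inequality. Let $w_k$ be the iterates, $r_k$ the norms of their residuals, and $N_k:=1+\|w_k\|$. Testing the line search at one explicit step gives
\[
N_{k+1}-N_k\le \mu\,N_k\,(r_k-r_{k+1})
\]
for a constant $\mu$. The differences $r_k-r_{k+1}$ add up to at most $r_0$, so the iterates are bounded, and this is known before anything has been proved about the decay of $r_k$. Convergence and both rates follow in a few lines. We need no derivative of the least-squares functional, and the exponential integral inequality that \cite{LM} takes from \cite{LZ} is replaced by $1+|y|\le N(1+|y|/N)$ for $N\ge1$.

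The setting and the algorithm are those of \cite{LM}. Our two lemmas, which we prove directly, are variants of estimates found there. Turning logarithmic growth into a power bound for the control cost goes back to \cite{Zuazua}. A small trial step chosen from the initial residual is used in \cite{PT}, following Polyak. Bounding the length of a step by the decrease of a functional is familiar from \L{}ojasiewicz-type arguments \cite{AMA}, and the weight $1+\|w\|$ is the one allowed in the Hadamard--L\'evy inversion theorem \cite{Plastock}. Our contribution is to combine these devices into a monotone quantity for this algorithm.

Section \ref{sec:LS} introduces the functional and proves the two lemmas. Section \ref{sec:conv} states and proves the convergence theorem, and Section \ref{sec:comments} contains some comments. Appendix \ref{app} deduces the required linear estimate from the observability inequality of \cite{FYZ}, which is our only input beyond textbook facts.

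\paragraph{Notations.}
The norms of $L^p(Q_T)$, $L^2(q_T)$ and $L^\infty(\R)$ are written $\|\cdot\|_p$, $\|\cdot\|_{2,q_T}$ and $\|\cdot\|_\infty$. We put
\[
\|A\|_*:=|\Omega|^{-1/3}\|A\|_{L^\infty(0,T;L^3(\Omega))},
\]
so that $\|1\|_*=1$. The letter $c$ stands for various constants depending only on $\Omega,\omega,T$ and, outside the appendix, on the hypotheses on $g$. From now on $s\in[0,1]$ is fixed and $g$ satisfies
\begin{enumerate}[label=$\mathbf{(\overline H_s)}$,leftmargin=1.5cm]
\item\label{Hs} $|g'(\xi)-g'(\zeta)|\le[g']_s|\xi-\zeta|^s$ for all $\xi\ne\zeta$, with $[g']_s<\infty$.
\end{enumerate}
For $s=0$ this says that $g'$ is bounded, and we take $[g']_0:=2\|g'\|_\infty$.

\section{The least-squares functional and two estimates}\label{sec:LS}

\subsection{The minimization problem}

Let $\HH$ be the Hilbert space of pairs $w=(y,f)$ such that $y\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$, $\Box y\in L^2(Q_T)$ and $f\in L^2(q_T)$, with
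\[
\|w\|_\HH^2:=\|y\|_2^2+\|(y,\partial_ty)(\cdot,0)\|_{\V}^2+\|\Box y\|_2^2+\|f\|_{2,q_T}^2 .
\]
The energy estimate and the Sobolev embedding give
\begin{equation}\label{eq:embed}
\|(y,\partial_ty)\|_{C([0,T];\V)}+\|y\|_{L^\infty(0,T;L^6(\Omega))}\le c\|w\|_\HH .
\end{equation}
Given $(u_0,u_1),(z_0,z_1)\in\V$, let $\A\subset\HH$ be the set of pairs for which $(y,\partial_ty)$ equals $(u_0,u_1)$ at time $0$ and $(z_0,z_1)$ at time $T$. Let $\A_0$ be the same set for zero data. The affine space $\A$ is closed by \eqref{eq:embed}. It is nonempty, since the free waves with these initial and final data can be glued by a cutoff in time.

The residual and the least-squares functional are
\[
R(w):=\Box y+g(y)-f1_\omega,\qquad E(w):=\tfrac12\|R(w)\|_2^2 .
\]
The controlled pairs we look for are the zeros of $R$ in $\A$. By \ref{Hs} we have $|g'(\xi)|\le c(1+|\xi|)$, whence
\[
\|g(y)-g(z)\|_2\le c\,(1+\|y\|_4+\|z\|_4)\,\|y-z\|_4 .
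\]
Together with \eqref{eq:embed}, these bounds show that $\|g'(y)\|_*<\infty$ and that $R:\HH\to L^2(Q_T)$ is continuous.

The \emph{direction} at $w=(y,f)\in\A$ is the solution $W=(Y,F)\in\A_0$ of
\begin{equation}\label{eq:direction}
\Box Y+g'(y)Y=F1_\omega+R(w)
\end{equation}
for which $\|F\|_{2,q_T}$ is least. By Proposition \ref{prop:control} in the appendix, it exists, is unique, and satisfies
\begin{equation}\label{eq:cost}
\|W\|_\HH\le D\big(\|g'(y)\|_*\big)\|R(w)\|_2,
\qquad D(a):=c_0\exp\big(C_0|\Omega|^{2/d}a^2+c_0a\big).
\end{equation}
Here $C_0$ is the constant in the exponent of the observability inequality, and $c_0,C_0$ depend only on $\Omega,\omega,T$.

\subsection{Estimates along the direction}

As in \cite{LM}, the smallness conditions on $g'$ involve a constant $C=C(\Omega,\omega,T)$ that comes from the linear theory. We may take any $C$ such that
\begin{equation}\label{eq:C}
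2C\ge C_0|\Omega|^{2/d}\quad\text{if } s>0,
\qquad
Ce^{C|\Omega|^{2/d}a^2}\ge\sqrt2\,D(a)\ \ \forall a\ge0\quad\text{if } s=0 .
\end{equation}
Every large enough $C$ satisfies both conditions; Remark \ref{rem:C} compares them with \cite{LM}. If $s\in(0,1]$, the hypothesis is
\begin{enumerate}[label=$\mathbf{(H_2)}$,leftmargin=1.5cm]
\item\label{H2} $|g'(\xi)|\le\alpha+\beta\ln^{1/2}(1+|\xi|)$ on $\R$, with $\alpha\ge0$ and $0\le\beta<\beta^\star(s):=\sqrt{\frac{s}{2C(2s+1)}}$.
\end{enumerate}
If $s=0$, it is
\begin{enumerate}[label=$\mathbf{(H_3)}$,leftmargin=1.5cm]
\item\label{H3} $\sqrt2\,C\|g'\|_\infty e^{C\|g'\|_\infty^2|\Omega|^{2/d}}<1$.
\end{enumerate}
The labels are those of \cite{LM}. In both cases we set
\[
\theta:=\frac{s}{2s+1}.
\]

\begin{lemma}\label{lem:size}
If $s>0$, assume \ref{H2}. There is $K>0$ such that, for every $w\in\A$, the direction $W$ at $w$ satisfies
\[
\|W\|_\HH\le K(1+\|w\|_\HH)^\theta\,\|R(w)\|_2 .
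\]
For $s=0$ one can take $K=D(\|g'\|_\infty)$.
\end{lemma}

\begin{proof}
For $s=0$ this is \eqref{eq:cost}. Let $s>0$, $N:=1+\|w\|_\HH$ and $\ell:=\ln^{1/2}N$. From $1+|y|\le N(1+|y|/N)$ we get
\begin{equation}\label{eq:log}
\ln^{1/2}(1+|y|)\le \ell+\ln^{1/2}(1+|y|/N)\le \ell+1+|y|/N .
\end{equation}
Since $\|y\|_*\le cN$ by \eqref{eq:embed}, it follows that $\|g'(y)\|_*\le\beta\ell+c$. Now $\ln D(\beta\ell+c)$ is a polynomial in $\ell$ of degree at most two, and its coefficient of $\ell^2$ is $C_0|\Omega|^{2/d}\beta^2\le2C\beta^2<\theta$. Hence $D(\beta\ell+c)\le Ke^{\theta\ell^2}=KN^\theta$ with $K$ independent of $\ell$, and \eqref{eq:cost} concludes.
\end{proof}

\begin{lemma}\label{lem:taylor}
There is $L\ge0$ such that, for every $w\in\A$ with direction $W$ and every $\lambda\ge0$,
\[
\|R(w-\lambda W)-(1-\lambda)R(w)\|_2\le L\big(\lambda\|W\|_\HH\big)^{1+s}.
\]
For $s=0$ one can take $L=2\|g'\|_\infty$.
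\end{lemma}

\begin{proof}
By \eqref{eq:direction}, the function on the left equals $g(y-\lambda Y)-g(y)+\lambda g'(y)Y$. By the mean value theorem and \ref{Hs}, its modulus is at most $[g']_s|\lambda Y|^{1+s}$. Finally $\|Y\|_{2+2s}\le c\|W\|_\HH$ by \eqref{eq:embed}, and $\|Y\|_2\le\|W\|_\HH$ by the definition of the norm.
\end{proof}

\section{Convergence of the least-squares sequence}\label{sec:conv}

Fix $m\ge1$. The algorithm of \cite{LM} starts from any $w_0\in\A$ and sets
\begin{equation}\label{eq:algo}
w_{k+1}=w_k-\lambda_kW_k,\qquad
\lambda_k\in\operatorname*{argmin}_{\lambda\in[0,m]}E(w_k-\lambda W_k),
\end{equation}
where $W_k$ is the direction at $w_k=(y_k,f_k)$. A minimizer exists because $R$ is continuous, and any one may be chosen. We write $r_k:=\|R(w_k)\|_2=\sqrt{2E(w_k)}$.

\begin{theorem}[{\cite[Theorem 2]{LM}}]\label{th:main}
Let $g$ satisfy \ref{Hs}, together with \ref{H2} if $s\in(0,1]$ and \ref{H3} if $s=0$. For all $(u_0,u_1),(z_0,z_1)\in\V$ and all $w_0\in\A$, the sequence \eqref{eq:algo} converges in $\HH$ to a pair $\overline w=(\overline y,\overline f)\in\A$ that solves \eqref{eq:wave} and reaches $(z_0,z_1)$ at time $T$. Moreover, there are $q\in[0,1)$ and $M_1,M_2\ge0$ such that
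\begin{equation}\label{eq:rates}
\|\overline w-w_k\|_\HH\le M_1r_k,\qquad r_{k+1}\le q\,r_k,\qquad r_{k+1}\le M_2\,r_k^{1+s}\qquad\forall k\in\N .
\end{equation}
Thus the convergence is at least linear and at least of order $1+s$.\footnote{As in \cite{LM}, order at least $1+s$ means that the error is dominated by a sequence $\eta_k\to0$ with $\eta_{k+1}=O(\eta_k^{1+s})$. For $s>0$, the factor $M_2r_k^s$ tends to $0$, so the superlinear bound takes over after finitely many iterations.}
\end{theorem}

\begin{proof}
Let $N_k:=1+\|w_k\|_\HH$. Since $\lambda_k$ is a minimizer over $[0,m]\supset[0,1]$, Lemmas \ref{lem:size} and \ref{lem:taylor} give
\begin{equation}\label{eq:basic}
r_{k+1}\le(1-\lambda)r_k+L\big(\lambda KN_k^\theta r_k\big)^{1+s}\qquad\forall\lambda\in[0,1].
\end{equation}
The choice $\lambda=0$ shows that $r_k\le r_0$. Fix $\varepsilon\in(0,1]$ such that
\[
\rho:=LK^{1+s}(\varepsilon r_0)^s<1 .
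\]
If $s>0$, any small $\varepsilon$ will do. If $s=0$, then $\rho=2\|g'\|_\infty D(\|g'\|_\infty)<1$ by \eqref{eq:C} and \ref{H3}.

Take $\lambda=\varepsilon N_k^{\theta-1}\in(0,1]$ in \eqref{eq:basic}. As $s(\theta-1)+(1+s)\theta=0$, the last term equals $LK^{1+s}(\varepsilon r_k)^s\lambda r_k$, which is at most $\rho\lambda r_k$. With $\delta:=(1-\rho)\varepsilon$, we obtain
\begin{equation}\label{eq:key}
\delta\,N_k^{\theta-1}r_k\le r_k-r_{k+1}.
\end{equation}

\smallskip\noindent
\textit{Boundedness.} Put $\mu:=mK/\delta$. By Lemma \ref{lem:size} and \eqref{eq:key},
\[
N_{k+1}\le N_k+mKN_k^\theta r_k\le N_k\big(1+\mu(r_k-r_{k+1})\big)\le N_k\,e^{\mu(r_k-r_{k+1})}.
\]
So $N_ke^{\mu r_k}$ is nonincreasing, and $N_k\le M:=N_0e^{\mu r_0}$ for all $k$.

\smallskip\noindent
\textit{Convergence.} Since $\theta<1$, \eqref{eq:key} now gives $r_{k+1}\le qr_k$ with $q:=1-\delta M^{\theta-1}\in[0,1)$. By Lemma \ref{lem:size} again,
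\[
\sum_{j\ge k}\|w_{j+1}-w_j\|_\HH\le mKM^\theta\sum_{j\ge k}r_j\le M_1r_k,
\qquad M_1:=\frac{mKM^\theta}{1-q}.
\]
Hence $w_k$ converges to some $\overline w$ in the closed set $\A$, and $\|\overline w-w_k\|_\HH\le M_1r_k$. By continuity, $R(\overline w)=0$. Finally, $\lambda=1$ in \eqref{eq:basic} gives the last inequality of \eqref{eq:rates}, with $M_2:=L(KM^\theta)^{1+s}$.
\end{proof}

\begin{remark}\label{rem:C}
In \cite{LM}, $C$ is the unspecified constant of the linear control estimate, and it is enlarged in the course of the proof. Condition \eqref{eq:C} makes this enlargement explicit.

By duality, the constant of \cite[Proposition 7]{LM} is an admissible value of $C_0$. For $s>0$ it can therefore serve as our $C$ without change if $|\Omega|^{2/d}\le2$, and after multiplication by $|\Omega|^{2/d}/2$ otherwise. The same factor is needed in the exponent on the right of \cite[Lemma 5]{LM}, as one sees by taking $g'(\xi)\sim\beta\ln^{1/2}|\xi|$ and $y(\cdot,T/2)$ equal to a large constant on most of $\Omega$. For $s=0$, \eqref{eq:C} absorbs energy and embedding constants into $C$, as is done in \cite[Proposition 7 and Lemma 2]{LM}.
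\end{remark}

\section{Conclusion and comments}\label{sec:comments}

Since $\A$ is nonempty, Theorem \ref{th:main} proves that \eqref{eq:wave} is exactly controllable and constructs a control. The argument of Section \ref{sec:conv} uses only completeness, the continuity of $R$ and the two lemmas, so it applies to any equation for which these are available. The comments below are not needed for the theorem.

\paragraph{Origin of the threshold.}
Up to constants, a step of size $N_k^{-\theta(1+s)/s}$ is small enough for the Taylor remainder to be absorbed, so the residual drops by at least $N_k^{-\theta(1+s)/s}r_k$. The iterate moves by at most $N_k^\theta r_k$. The ratio of these two bounds is $N_k^{\theta(2s+1)/s}$, and it is linear in $N_k$ exactly when $\theta=s/(2s+1)$. This accounts for the form of $\beta^\star(s)$.

\paragraph{The optimal steps.}
Lemma \ref{lem:taylor} with $\lambda=\lambda_k$ gives $|1-\lambda_k|\,r_k\le r_{k+1}+L(mKM^\theta r_k)^{1+s}$. As long as $r_k>0$, it follows that
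\[
|1-\lambda_k|\le(1+m^{1+s})M_2\,r_k^s .
\]
For $s>0$, either a controlled pair is reached in finitely many steps or $\lambda_k\to1$; compare \cite[Lemma 4]{LM}.

\paragraph{Removing the smallness of $\beta$.}
Duyckaerts, Zhang and Zuazua \cite{DZZ} refined Proposition \ref{prop:obs}: for $p\in[d,\infty]$, the observability constant can be taken equal to
\[
\exp\Big(c\big(1+\|A\|_{L^\infty(0,T;L^p(\Omega))}^{1/(3/2-d/p)}\big)\Big).
\]
See \cite[Section 3.3]{Zhang} for a statement that covers $C^2$ domains, $\omega$ as in \ref{H0} and $T$ large enough. Whenever this inequality holds with $p=6$, Theorem \ref{th:main} is true for $s>0$ and \emph{every} $\beta\ge0$. Indeed, the exponent $1/(3/2-d/6)$ is at most $1$, so the proof of Proposition \ref{prop:control} gives
\[
\|W\|_\HH\le c\exp\big(c\|g'(y)\|_{L^\infty(0,T;L^6(\Omega))}\big)\|R(w)\|_2 .
\]
By \eqref{eq:log} and \eqref{eq:embed}, the factor in front of $\|R(w)\|_2$ is at most $ce^{c\ell}\le Ke^{\theta\ell^2}$, whatever the value of $\beta$. Thus Lemma \ref{lem:size} holds, and $\beta$ is used nowhere else.

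\appendix

\section{Appendix: the linear wave equation with a potential}\label{app}

We use the observability inequality of Fu, Yong and Zhang, in the form in which \cite{LM} quotes it. Let $\boldsymbol H:=L^2(\Omega)\times H^{-1}(\Omega)$.

\begin{prop}[\cite{FYZ}]\label{prop:obs}
Under \ref{H0}, there are $c,C_0>0$, depending only on $\Omega,\omega,T$, with the following property. For every $A\in L^\infty(0,T;L^d(\Omega))$, every weak solution of
\begin{equation}\label{eq:adjoint}
\Box\phi+A\phi=0\ \text{ in } Q_T,\qquad \phi=0\ \text{ on }\Sigma_T
\end{equation}
with initial data $(\phi_0,\phi_1)\in\boldsymbol H$ satisfies
\[
\|(\phi_0,\phi_1)\|_{\boldsymbol H}\le c\exp\big(C_0\|A\|^2_{L^\infty(0,T;L^d(\Omega))}\big)\|\phi\|_{2,q_T}.
\]
\end{prop}

The control estimate follows by the usual duality argument \cite{Lions}. Its counterpart is quoted without proof in \cite{LM}; we include a proof for completeness.

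\begin{prop}\label{prop:control}
There is $c_0=c_0(\Omega,\omega,T)$ such that, if $a:=\|A\|_*<\infty$ and $B\in L^2(Q_T)$, the equation $\Box Y+AY=F1_\omega+B$ has a unique solution $(Y,F)\in\A_0$ with $\|F\|_{2,q_T}$ least, and
\[
\|(Y,F)\|_\HH\le c_0\exp\big(C_0|\Omega|^{2/d}a^2+c_0a\big)\|B\|_2 .
\]
\end{prop}

\begin{proof}
Since $H^1_0(\Omega)\subset L^6(\Omega)$, multiplication by $A(\cdot,t)$ has norm at most $ca$ from $H^1_0(\Omega)$ to $L^2(\Omega)$, and by duality from $L^2(\Omega)$ to $H^{-1}(\Omega)$. By Duhamel's formula and Gronwall's lemma, the Dirichlet problem for $\Box z+Az=h\in L^2(Q_T)$ is therefore well posed in $X=\V$ and in $X=\boldsymbol H$, in both directions of time, and
\begin{equation}\label{eq:energy}
\|(z,\partial_tz)\|_{C([0,T];X)}\le ce^{ca}\big(\|(z,\partial_tz)(\cdot,0)\|_X+\|h\|_2\big).
\end{equation}
Let $\Phi$ be the space of solutions of \eqref{eq:adjoint} with data in $\V$. H\"older's inequality gives $\|A\|_{L^\infty(0,T;L^d(\Omega))}\le|\Omega|^{1/d}a$. Hence \eqref{eq:energy} with $X=\boldsymbol H$ and Proposition \ref{prop:obs} yield
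\begin{equation}\label{eq:obs2}
\|\phi\|_2\le\Lambda\|\phi\|_{2,q_T}\quad\forall\phi\in\Phi,
\qquad\Lambda:=c\exp\big(C_0|\Omega|^{2/d}a^2+ca\big).
\end{equation}

Given $F\in L^2(q_T)$, let $Y$ solve the equation with zero initial data. For $\phi\in\Phi$, Green's formula reads
\[
\int_{q_T}F\phi+\int_{Q_T}B\phi=\int_\Omega(\phi\,\partial_tY-Y\partial_t\phi)(\cdot,T).
\]
The final data of $\phi$ are arbitrary in $\V$. So $(Y,F)\in\A_0$ if and only if $F$ represents the linear form $\phi|_{q_T}\mapsto-\int_{Q_T}B\phi$, $\phi\in\Phi$. By \eqref{eq:obs2}, this form is well defined on a subspace of $L^2(q_T)$ and has norm at most $\Lambda\|B\|_2$. By the Riesz theorem in the closure of that subspace, it has a unique representative $F$ of least norm, and $\|F\|_{2,q_T}\le\Lambda\|B\|_2$.

Now \eqref{eq:energy} with $X=\V$ and the equation give
\[
\|Y\|_{C([0,T];H^1_0(\Omega))}\le ce^{ca}(1+\Lambda)\|B\|_2,
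\qquad
\|\Box Y\|_2\le(1+\Lambda)\|B\|_2+ca\|Y\|_{C([0,T];H^1_0(\Omega))}.
\]
The three bounds imply the stated estimate for $c_0$ large enough.
\end{proof}

\end{document}
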